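\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[superscript]{cite}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbf{1}}
\theoremstyle{plain}\newtheorem*{theor}{Theorem}
\theoremstyle{plain}\newtheorem*{prop}{Proposition}

\sectionfont{\normalsize\bfseries}
\subsectionfont{\normalsize\bfseries}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\makeatletter\renewcommand\@biblabel[1]{$^{#1}$}\makeatother

\begin{document}

\begin{flushleft}
{\Large\bfseries A short proof of the sharpness of the
zero-entropy-density conjecture}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
According to the zero-entropy-density conjecture, the entropy $S_N$ of $N$
neighboring spins is $o(N)$ in every pure translation-invariant state of a
spin chain. Farkas and Zimbor\'as [J. Math. Phys. \textbf{46}, 123301 (2005)]
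showed that no smaller bound is possible: every sublinear function is
eventually dominated by the entropy of a pure translation-invariant quasifree
state. Here this theorem is proved in a few lines. The Fermi sea is taken to
be a union of periodic sets. One of these sets bounds all eigenvalues of the
$N$-site correlation matrix from below, and the trace of the matrix supplies
the rest of the estimate. The same construction also gives
$S_N\ge\min\{f_N,N\log 2\}$ for all $N\ge1$, where $f_N$ is any prescribed
sublinear function.
\end{abstract}

\section{INTRODUCTION}

A finite block of a quantum spin chain can be in a mixed state even when the
whole chain is in a pure one. The von Neumann entropy $S_N$ of a block of
length $N$ then measures its entanglement with the other spins. For pure
translation-invariant states it is expected that $S_N$ is sublinear, i.e.,
that $S_N/N\to0$. This is the zero-entropy-density conjecture. Liu and van
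Luijk have recently shown that it is equivalent to Haag duality for
half-chains.\cite{LvL}

For quasifree states the conjecture is known to hold, and one may ask how
slowly $S_N/N$ can decay. Fannes, Haegeman, and Mosonyi\cite{FHM} obtained
every growth exponent between $0$ and $1$ from Cantor-like Fermi seas. Farkas
and Zimbor\'as\cite{FZ} then proved that any sublinear function can be
exceeded. Their proof writes a quadratic lower bound of $S_N$ as an integral
of $|(K+\phi)\setminus K|$ against the Fej\'er kernel, where $K$ is the Fermi
sea. The prescribed function is replaced by a smooth majorant, and $K$ is
assembled from consecutive blocks of intervals whose sizes solve an implicit
recursion. Their later extension to higher dimensions\cite{FZ2} relies on this
construction, and we know of no other proof.

The proof given below needs no integral kernel, no estimate of translated
sets, no smoothing, and no implicit recursion. Two of its ingredients come
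from Ref.~\citen{FHM}. One is the elementary bound of the binary entropy by
$x(1-x)$. The other is the remark that regularly spaced intervals give the
maximal entropy $N\log2$ for a fixed $N$; it is also pointed out there that
these sets have no suitable limit as $N\to\infty$. Instead of a limit we take
a union of such sets, with summable measures. Unions of this kind have been
used for a different purpose by Londner and Olevski\u{\i},\cite{LO} in the
study of Riesz sequences of exponentials. The observation added here is that
the correlation matrix increases with the Fermi sea. Each periodic set
therefore gives a lower bound on the eigenvalues which the other sets cannot
spoil, however they overlap.

Section~\ref{sec:qf} collects the standard facts about quasifree states.
Section~\ref{sec:main} contains the proof of the theorem, followed by a
version that is valid for every block length.

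\section{QUASIFREE STATES AND THEIR ENTROPY}\label{sec:qf}

\subsection{The fermion chain}\label{sec:car}

Let $\mathcal A$ be the CAR algebra generated by the annihilation operators
$c_k$, $k\in\mathbb Z$. We regard $[0,1)$ as a circle and write $|\cdot|$ for
the Lebesgue measure. A measurable set $K\subset[0,1)$, the Fermi sea, defines
a projection $Q(K)$ on $\ell^2(\mathbb Z)$ with matrix elements
\[
Q(K)_{kl}=\int_K e^{-2\pi i(k-l)\theta}\,d\theta .
\]
The corresponding gauge-invariant quasifree state is given by
\[
\omega_K(c^*_{k_1}\cdots c^*_{k_m}c_{l_n}\cdots c_{l_1})
=\delta_{mn}\det\big[Q(K)_{k_al_b}\big]_{a,b=1}^n .
\]
It is translation-invariant because $Q(K)_{kl}$ depends only on $k-l$, and it
is pure because $Q(K)$ is a projection.\cite{PS,AF}

Let $Q_N(K)$ be the block of $Q(K)$ with $0\le k,l<N$, and let
$\lambda_1,\dots,\lambda_N$ be its eigenvalues. In the modes that diagonalize
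this block, the restriction of $\omega_K$ to $N$ consecutive sites is a
product state with occupation probabilities $\lambda_i$. Its entropy is
therefore\cite{AF}
\begin{equation}\label{entropy}
S_N=\sum_{i=1}^N\big(-\lambda_i\log\lambda_i
-(1-\lambda_i)\log(1-\lambda_i)\big)
\ \ge\ \sum_{i=1}^N\lambda_i(1-\lambda_i).
\end{equation}
Logarithms are natural, and the inequality follows from $-\log x\ge1-x$.

Directly from the definition,
$\langle v,Q_N(K)v\rangle=\int_K|\sum_l v_le^{2\pi il\theta}|^2d\theta$ for
$v\in\mathbb C^N$, and the diagonal entries of $Q_N(K)$ equal $|K|$. Hence
\begin{equation}\label{mono}
0\le Q_N(B)\le Q_N(K)\le\id\quad\text{if }B\subset K,
\qquad\qquad \Tr Q_N(K)=N|K|.
\end{equation}

\subsection{The passage to the spin chain}

This subsection explains why a result about $\omega_K$ is also a result about
spins. It plays no role in the estimates of Sec.~\ref{sec:main}.

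Let $\mathcal M=\bigotimes_{k\in\mathbb Z}M_2$ be the algebra of the spin
chain. The Jordan-Wigner transformation identifies the even subalgebras
$\mathcal M_+$ and $\mathcal A_+$, compatibly with the
translations.\cite{Araki} Under this identification the gauge transformations
$c_k\mapsto e^{it}c_k$ become the spin rotations about the third axis, and
parity is the rotation by $\pi$. Let $\widetilde\omega_K$ be the state of
$\mathcal M$ that equals $\omega_K$ on even elements and vanishes on odd ones.
It is invariant under translations and under these rotations. On every finite
interval it has the same density matrix as $\omega_K$, so its entropy is again
given by \eqref{entropy}.

The state $\widetilde\omega_K$ is also pure, as stated in
Refs.~\citen{FHM} and~\citen{FZ}. Since purity does not carry over to the spin
chain for every even state,\cite{AM} we include a verification that uses gauge
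invariance. Work in the GNS representation of $\widetilde\omega_K$, with cyclic
vector $\Omega$, and let $U_t$ be the unitaries that implement the rotations
and fix $\Omega$. A pure even state of $\mathcal A$ is pure on $\mathcal A_+$,
so $\mathcal M_+$ acts irreducibly on
$\overline{\mathcal M_+\Omega}=\ker(U_\pi-\id)$. An element of the commutant
$\mathcal M'$ that commutes with $U_\pi$ is thus a scalar on this subspace,
and hence everywhere, because $\Omega$ is cyclic. Now take any
$T\in\mathcal M'$, and let $T_n\in\mathcal M'$ be the Fourier coefficients of
$t\mapsto U_tTU_t^*$, so that $U_tT_nU_t^*=e^{int}T_n$. The operators $T_0$,
$T_n^2$, and $T_n^*T_n$ commute with $U_\pi$, so they are scalars. For $n\ne0$
the transformation law forces $T_n^2=0$, whence
$\|T_n\|^2T_n=T_n^*T_n^2=0$. Therefore $T=T_0$ is a scalar, and
$\widetilde\omega_K$ is pure.

\section{UNIONS OF PERIODIC SETS EXCEED EVERY SUBLINEAR ENTROPY GROWTH}
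\label{sec:main}

Suppose that a measurable set $B$ is invariant under the rotation
$\theta\mapsto\theta+1/m$ of the circle. This substitution shows that
$\int_Be^{-2\pi in\theta}d\theta$ is unchanged when multiplied by
$e^{-2\pi in/m}$, so the integral vanishes for $0<|n|<m$. In other words,
\begin{equation}\label{periodic}
Q_N(B)=|B|\,\id\qquad\text{for } N\le m .
\end{equation}
In particular, this applies to the following set of measure
$\delta\in[0,1]$:
\[
B(m,\delta)=\bigcup_{r=0}^{m-1}\Big[\frac rm,\frac{r+\delta}{m}\Big).
\]

\begin{theor}[Farkas and Zimbor\'as]
Let $f\colon\mathbb N\to\mathbb R^+$ satisfy $f_N/N\to0$. Then some pure
translation-invariant quasifree state has $S_N\ge f_N$ for all sufficiently
large $N$.
\end{theor}

\begin{proof}
Choose positive integers $m_1<m_2<\cdots$ such that $f_N\le2^{-j-2}N$ whenever
$N\ge m_j$, and consider the state $\omega_K$ with
\[
K=\bigcup_{j\ge1}B\big(m_{j+1},2^{-j-1}\big),
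\qquad\text{so that}\qquad |K|\le\sum_{j\ge1}2^{-j-1}=\frac12 .
\]
Given $N\ge m_1$, let $j$ be the index with $m_j\le N<m_{j+1}$. Since $K$
contains $B(m_{j+1},2^{-j-1})$, relations \eqref{mono} and \eqref{periodic}
show that every eigenvalue $\lambda_i$ of $Q_N(K)$ lies in $[2^{-j-1},1]$. By
\eqref{entropy} and the trace formula in \eqref{mono},
\[
S_N\ \ge\ 2^{-j-1}\sum_{i=1}^N(1-\lambda_i)
\ =\ 2^{-j-1}N(1-|K|)\ \ge\ 2^{-j-2}N\ \ge\ f_N .\qedhere
\]
\end{proof}

The estimate survives any enlargement of $K$ that keeps its measure at most
$1/2$. This freedom can be used to take care of the short blocks as well,
where the only obstruction is the trivial bound $S_N\le N\log2$.

\begin{prop}
For $f$ as in the theorem, some pure translation-invariant quasifree state has
$S_N\ge\min\{f_N,N\log2\}$ for every $N\ge1$.
\end{prop}

\begin{proof}
In the preceding proof, choose all the $m_j$ to be multiples of $m_1$. The
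measure of $K_t=K\cup B(m_1,t)$ depends continuously on $t\in[0,1]$. It is at
most $1/2$ at $t=0$ and equals $1$ at $t=1$, so we can fix $t$ with
$|K_t|=1/2$. For $N\ge m_1$ the preceding estimate applies to $K_t$ and gives
$S_N\ge f_N$. Moreover, $K_t$ is invariant under the rotation by $1/m_1$. For
$N\le m_1$, relation \eqref{periodic} therefore gives $Q_N(K_t)=\frac12\id$,
and $S_N=N\log2$.
\end{proof}

\subsection*{Conclusion and Outlook}

The sharpness of the zero-entropy-density conjecture has been derived from
three properties of the correlation matrix: it increases with the Fermi sea,
it is a multiple of the identity for a sea of short enough period, and its
trace is $N$ times the measure of the sea. By Szeg\H{o}'s theorem, every
$\omega_K$ has $S_N/N\to0$.\cite{FHM} The proposition thus describes all
possible lower bounds: a positive sequence $f_N$ lies below the entropies of
some $\omega_K$ for every $N$ if and only if it is sublinear and
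$f_N\le N\log2$ for every $N$.

The multidimensional form of the theorem follows by the product construction
of Ref.~\citen{FZ2}. On $\mathbb Z^d$, the Fermi sea $K\times[0,1)^{d-1}$ gives
a cube of side $N$ the correlation matrix $Q_N(K)\otimes\id$, and hence the
entropy $N^{d-1}S_N$. Every function that is $o(N^d)$ can be exceeded in this
way. The argument says nothing about the conjecture itself beyond quasifree
states, where it is still regarded as open.\cite{LvL}

\end{document}
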